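\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{deft}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\ep{\epsilon}
\def\lam{\lambda}
\def\bbbf{\mathbb{F}}
\def\bbbq{\mathbb{Q}}
\def\bbbz{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\op{\oplus}
\def\sub{\subseteq}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\rre{R_{re}^\times}
\def\rns{R_{ns}^\times}

\begin{document}
\centerline{\bf A Short Classification of Locally Finite Root Supersystems\footnote{\emph{Mathematics Subject Classification:} 17B22, 17B65.\\
\emph{Key Words:} Root supersystem, Nonsingular root, Equiangular lines.}}

\vspace{0.7cm}
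\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} We give a short, self-contained proof of Yousofzadeh's classification of irreducible locally finite root supersystems, including the finite case due to Serganova. All ranks are treated at once, and neither the classification of ordinary root systems nor that of small orbits is used.

\section{Introduction}
In 1977, Kac \cite{K} classified the finite dimensional simple Lie superalgebras. The root systems of the basic classical ones usually contain nonzero roots of norm zero, called nonsingular roots. In 1996, Serganova \cite{serg} gave axioms for finite systems of this kind and classified them. She decomposes the real roots into irreducible components, shows that there are at most three, and observes that the nonsingular roots project onto so-called small orbits of the Weyl groups of the components. She then finds the small orbits for each type in the Cartan--Killing list and decides which combinations occur. In 2004, Loos and Neher \cite{LN} developed the theory of ordinary root systems of arbitrary rank. In 2013, Yousofzadeh \cite{Y} joined the two theories in the notion of a locally finite root supersystem and classified the irreducible ones. When the real roots do not span, her proof examines the possible types of components in turn. When they span, it passes to direct limits and applies Serganova's classifications of small orbits and of finite systems.

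Here we derive the classification directly from the axioms. Fix a nonsingular root $\d.$ The whole system is determined by $\d$ and the real roots not orthogonal to it. Instead of decomposing the real roots into components, we only divide them into two orthogonal parts according to the sign of the norm. There are then two cases. In the first, we can write down the products of the real roots not orthogonal to $\d,$ and they are those of type $A.$ In the second, the nonsingular roots are the sums $x+y,$ where $x$ and $y$ run over two orthogonal sets $X$ and $Y.$ The set $Y$ is an orthogonal basis together with its negative, and a computation with three vectors shows that the lines through $X$ are equiangular. Orthogonal lines give the series $B,C,D$ and $BC.$ The only other possibilities are two lines, the three diagonals of a hexagon and the four diagonals of a cube; they give $D(2,1,\lam),$ $G(3)$ and $F(4).$ The argument needs no root bases, weights, direct limits or earlier classification. It also gives all isomorphisms within the list.

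Several ingredients are known, and we reprove them. The bound in Lemma \ref{two} and the conjugacy of nonsingular roots in Lemma \ref{gen} go back to \cite[\S 1]{serg}; see also \cite[\S 3.1]{Y}. The fact that differences of non-opposite elements of $X$ are roots is Serganova's small orbit property. Lemma \ref{lf} was proved in finite dimension by Gorelik and Shaviv \cite[\S 2]{GS}, and a similar counting argument appears in \cite[\S 3.1]{Y}. For systems of imaginary type, our set $N$ and Step 2 of Proposition \ref{nonsplit} occur in \cite[\S 4.1]{Y}. The idea of recovering a root system from the products among the neighbours of fixed roots is familiar from the work of Cameron, Goethals, Seidel and Shult \cite{CGSS}.

Section 2 contains two lemmas of linear algebra. In Section 3, we prove three basic properties of root supersystems and construct the examples. In Section 4, we treat the two cases, prove the classification theorem and match it with the tables of \cite{Y}.

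\section{Preliminaries}
We work over a field $\bbbf$ of characteristic zero. By a {\it space} we mean a nonzero $\bbbf$-vector space, of any dimension, with a nondegenerate symmetric bilinear form $(\cdot,\cdot).$ The {\it norm} of a vector $v$ is $q(v):=(v,v).$ If $q(\a)\neq0,$ we put
$$\la v,\a\ra:=2(v,\a)/q(\a),\qquad r_\a v:=v-\la v,\a\ra\a.$$
We often use the following observation:
\begin{equation}\label{swap}
\parbox{4.2in}{if $q(u)=q(v)$ and $q(u-v)\neq0,$ then $\la u,u-v\ra=1$ and $r_{u-v}$ interchanges $u$ and $v.$}
\end{equation}
The rational span of a set $S$ is written $\bbbq S;$ it is {\it anisotropic} if none of its nonzero vectors has norm zero. A set is {\it locally finite} if it meets each finite dimensional subspace in a finite set. A {\it frame} is a set $\{\pm v_i\}$ in which the $v_i$ are pairwise orthogonal and have the same nonzero norm.

\begin{lem}\label{gram}
Suppose that the families $(v_i)$ and $(v'_i)$ span spaces $\V$ and $\V',$ and that $(v_i,v_j)=(v'_i,v'_j)$ for all $i,j.$ Then $v_i\mapsto v'_i$ extends to an isometry of $\V$ onto $\V'.$
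\end{lem}
\begin{proof}
A linear combination of the $v_i$ is zero if and only if it is orthogonal to every $v_j.$ So the two families satisfy the same linear relations.
\end{proof}

The next lemma is the usual averaging argument for root systems; compare \cite[\S 4]{LN}.

\begin{lem}\label{sides}
Let $\Phi$ be a locally finite set of vectors of nonzero norm such that $\la\b,\a\ra\in\bbbz$ and $r_\a\b\in\Phi$ for all $\a,\b\in\Phi.$

{\rm(i)} If $\a,\b\in\Phi$ are not proportional, then $\la\a,\b\ra\la\b,\a\ra\in\{0,1,2,3\}.$

{\rm(ii)} $\Phi$ is the disjoint union of two orthogonal, possibly empty, subsets $\Phi^+$ and $\Phi^-$ such that $\bbbq\Phi^+$ and $\bbbq\Phi^-$ are anisotropic and elements of equal norm lie in the same subset.
\end{lem}
\begin{proof}
Let $K\sub\Phi$ be finite and $E:=\bbbq K.$ The reflections $r_\a,$ $\a\in K,$ preserve $E$ and permute its finite spanning set $E\cap\Phi.$ So they generate a finite group of automorphisms of $E,$ and averaging gives an invariant positive definite form $b:E\times E\to\bbbq.$ The equality $b(r_\a v,r_\a\a)=b(v,\a)$ says that
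$$\la v,\a\ra=2b(v,\a)/b(\a,\a)\qquad(v\in E,\ \a\in K).$$
Now (i) follows from the Cauchy--Schwarz inequality.

For (ii), order $\bbbf$ lexicographically with respect to an ordered $\bbbq$-basis. Sums and positive rational multiples of positive elements are then positive. Let $\Phi^+$ and $\Phi^-$ consist of the elements of positive and of negative norm. For $\a\in K,$ the scalar $c_\a:=q(\a)/b(\a,\a)$ has the sign of $q(\a),$ and $(v,\a)=c_\a b(v,\a)$ on $E.$ As both forms are symmetric, $\a,\b\in K$ are orthogonal unless $c_\a=c_\b.$ Hence $(\Phi^+,\Phi^-)=0.$ Finally, let $K$ lie in $\Phi^+$ or in $\Phi^-,$ and write $0\neq v\in E$ as $\sum_c v_c$ with $v_c\in\bbbq\{\a\in K\mid c_\a=c\}.$ Then $q(v)=\sum_c c\,b(v_c,v_c)\neq0,$ since all the scalars $c$ have the same sign.
\end{proof}

\section{Locally finite root supersystems}
\subsection{Basic properties}
\begin{deft}[\cite{Y}]
Let $R$ be a subset of a space $\V.$ Its elements are called {\it roots}. A nonzero root is {\it real} if its norm is nonzero and {\it nonsingular} otherwise; these roots form the sets $\rre$ and $\rns.$ We call $R$ a {\it locally finite root supersystem} if
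\begin{itemize}
\item[(R1)] $0\in R,$ $R=-R$ and $R$ spans $\V;$
\item[(R2)] $\la\b,\a\ra\in\bbbz$ and $r_\a\b\in R$ for $\a\in\rre$ and $\b\in R;$
\item[(R3)] if $\a\in\rns,$ $\b\in R$ and $(\a,\b)\neq0,$ then $\b+\a\in R$ or $\b-\a\in R;$
\item[(R4)] $\rre$ is locally finite.
\end{itemize}
It is {\it irreducible} if $R\setminus\{0\}$ has no partition into two nonempty orthogonal subsets. An irreducible system is of {\it real type} if $\rre$ spans $\V$ and of {\it imaginary type} otherwise. The {\it Weyl group} $\W$ is generated by the reflections in real roots. An {\it isomorphism} is a linear bijection that maps the roots onto the roots and multiplies the form by a nonzero scalar.
\end{deft}

If there are no nonsingular roots, the axioms say that $R$ is a locally finite root system in the sense of \cite{LN}, with coroots $\la\cdot,\a\ra.$ {\it In this subsection, $R$ is irreducible, satisfies {\rm(R1)--(R3)} and has a nonsingular root $\d.$} We put
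$$N:=\{\a\in\rre\mid\la\d,\a\ra>0\}$$
and let $G$ be the group generated by $-1$ and the reflections $r_\a,$ $\a\in N.$

\begin{lem}\label{two}
If $\a\in N,$ then $\la\d,\a\ra\in\{1,2\}.$ If $\la\d,\a\ra=2,$ then $\b:=\d-\a$ is a real root, and $2\a$ or $2\b$ is a root.
\end{lem}
\begin{proof}
Suppose that $n:=\la\d,\a\ra\geq2.$ By (R3), $\g:=\a+s\d$ is a root for some $s=\pm1.$ It is real, since $q(\g)=(1+sn)q(\a).$ So $\la\d,\g\ra=n/(1+sn)$ is an integer, which forces $s=-1$ and $n=2.$ Thus $\b=-\g$ is a real root. The root $r_\a\d=\d-2\a=\b-\a$ is not orthogonal to $\d=\b+\a,$ and (R3) gives the last assertion.
\end{proof}

\begin{lem}\label{gen}
We have $\rns=G\d,$ $\rre=GN$ and $G=\pm\W.$ Each of $G\d$ and $\{\d\}\cup N$ spans $\V,$ and $R$ is determined up to isomorphism by the Gram matrix of $\{\d\}\cup N.$
\end{lem}
\begin{proof}
Put $S:=G\d\cup GN.$ We claim that every root $\g$ with $(\g,\d)\neq0$ lies in $S.$ This is clear if $\g$ is real. If $\g$ is nonsingular, then by (R3) we may change its sign so that $\a:=\d-\g$ is a root. As $q(\a)=-2(\d,\g)\neq0,$ (\ref{swap}) gives $\a\in N$ and $\g=r_\a\d.$

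The roots outside $S$ are therefore orthogonal to $\d.$ They form a $G$-stable set, so they are orthogonal to $G\d.$ The span of $G\d$ contains $S,$ because $\d-r_\a\d$ is a nonzero multiple of $\a$ for $\a\in N.$ By irreducibility, $S=R\setminus\{0\}.$ This proves the first two equalities and the spanning statements. The third equality follows from $r_{g\a}=gr_\a g^{-1},$ and the last assertion from Lemma \ref{gram}.
\end{proof}

\begin{lem}\label{lf}
$R$ satisfies {\rm(R4)}.
\end{lem}
\begin{proof}
Let $U$ be a finite dimensional subspace. As the nonsingular roots span $\V,$ there are finitely many of them, $\d_1,\ldots,\d_n,$ such that the map $u\mapsto((u,\d_i))_i$ is injective on $U.$ If $\a\in U$ is a real root, then by Lemma \ref{two} this map sends $\check\a:=2\a/q(\a)$ into $\{0,\pm1,\pm2\}^n.$ So there are finitely many possibilities for $\check\a,$ and hence for $\a=2\check\a/q(\check\a).$
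\end{proof}

Thus we never need to assume (R4), nor the root string property that may replace it in \cite{Y}.

\subsection{Examples}
The following systems are well known; see \cite{K,serg,Y,Y2}. We present them in the form in which the proof will produce them. For sets of vectors $X$ and $Y,$ put
$$R(X,Y):=\{u+v\mid u,v\in X\cup Y,\ u\neq v\}\cup2Y.$$

\begin{Example}\label{models}
Let $I$ and $J$ be disjoint nonempty sets. Take an orthogonal basis $\{\ep_h\mid h\in I\cup J\}$ of a space, with $q(\ep_i)=1$ for $i\in I$ and $q(\ep_j)=-1$ for $j\in J.$ In the names below, a finite set may be replaced by its cardinality.

(1) For $|I|+|J|\geq3,$ let $A(I|J)$ be the image of $\{\ep_h-\ep_l\mid h,l\in I\cup J\}$ in the quotient of its span by the radical of the form on that span.

(2) For the frames $X:=\{\pm\ep_i\mid i\in I\}$ and $Y:=\{\pm\ep_j\mid j\in J\},$ put
$$\begin{array}{ll}
D(I|J):=R(X,Y),& B(I|J):=D(I|J)\cup X\cup Y,\\[2pt]
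C(I|J):=R(X,Y)\cup2X,\quad& BC(I|J):=C(I|J)\cup X\cup Y.
\end{array}$$

(3) Take a space spanned by vectors $x_0,\ldots,x_k$ of norm $1$ with $(x_a,x_b)=t$ for $a\neq b,$ and add an orthogonal line $\bbbf y$ with $q(y)=-1.$ For $X:=\{\pm x_0,\ldots,\pm x_k\}$ and $Y:=\{\pm y\},$ put
$$\begin{array}{ll}
D(2,1,\lam):=R(X,Y)&\hbox{if $k=1,$ $t\neq\pm1,$ $\lam=(1-t)/(1+t),$}\\[2pt]
G(3):=R(X,Y)\cup X\cup Y\quad&\hbox{if $k=2,$ $t=-1/2,$}\\[2pt]
F(4):=R(X,Y)&\hbox{if $k=3,$ $t=-1/3.$}
\end{array}$$
Here $\lam$ runs over $\bbbf\setminus\{0,-1\}.$ In the last two cases $x_0+\cdots+x_k=0$ by nondegeneracy, and $X$ is a regular hexagon or a cube.
\end{Example}

\begin{Pro}\label{exist}
The sets in Example \ref{models} are irreducible locally finite root supersystems.
\end{Pro}
\begin{proof}
Axiom (R1) is clear. In (1), real roots have norm $\pm2,$ all products are integers, and the reflections transpose indices. Two non-orthogonal roots share an index, so their sum or difference is a root. This gives (R2) and (R3).

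In (2) and (3), we have $\rns=X+Y,$ and each real root $\b$ lies in the span of $X$ or of $Y.$ We claim that $r_\b$ preserves $X$ and $Y,$ and that $\la u,\b\ra\in\{0,\pm1\}$ for $u\in X\cup Y$ unless $u=\pm\b.$ This is clear if $\b$ lies in the span of one of the frames. Otherwise we may assume $\b=x_0\pm x_1,$ and (\ref{swap}) deals with $u=x_0,x_1.$ The remaining $x_a$ are orthogonal to $x_0-x_1.$ The root $x_0+x_1$ equals $-x_2$ if $k=2;$ if $k=3,$ it equals $-(x_2+x_3)$ and (\ref{swap}) applies again. This proves the claim, and (R2) follows.

For (R3), let $\b$ be a root not orthogonal to $\d=x+y\in X+Y.$ If $\b$ is real, then either $r_\b\d=\d\pm\b,$ or $\b\in\{\pm x,\pm y\}.$ The latter happens only in the systems containing $X\cup Y,$ so (R3) holds in both cases. Now let $\b=x'+y'\in X+Y.$ If $y'\neq\pm y,$ we are in (2) and $x'=\pm x,$ so one of $\d\pm\b$ is a root $y\pm y'.$ Otherwise we may assume $y'=y.$ Then $\d-\b=x-x'$ is a root unless $x'=-x,$ in which case $\d+\b=2y$ is a root.

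For irreducibility, put $X:=\{\ep_i\mid i\in I\}$ and $Y:=\{-\ep_j\mid j\in J\}$ in (1). In all cases the nonsingular roots are the vectors $\pm(x+y),$ and changing exactly one of $x,y$ gives a root not orthogonal to $x+y.$ So in an orthogonal partition of $R\setminus\{0\}$ they all lie in one part. As they span, the other part is empty. Lemma \ref{lf} now gives (R4).
\end{proof}

\section{Classification of irreducible locally finite root supersystems}
Let $R,$ $\d,$ $N$ and $G$ be as in \S 3.1. By Lemma \ref{lf}, we may apply Lemma \ref{sides} to $\Phi=\rre.$ We call $\Phi^+$ and $\Phi^-$ the {\it sides} of $R.$ They are orthogonal and $G$-stable, and their rational spans are anisotropic. In particular, $\d$ does not lie in the rational span of either side. These properties are not affected if we rescale the form or interchange the names of the sides.

\begin{deft}\label{split-def}
We say that $R$ {\it splits} if, for a suitable naming of the sides, $\d=e+f,$ where $2f\in\Phi^-$ and either $e\in\bbbq\Phi^+$ or $e$ is orthogonal to all real roots.
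\end{deft}

\subsection{The nonsplit case}
\begin{Pro}\label{nonsplit}
If $R$ does not split, then it is isomorphic to some $A(I|J).$
\end{Pro}
\begin{proof}
We compute the Gram matrix of $\{\d\}\cup N$ in four steps.

\smallskip
\noindent{\bf Step 1.} {\it For $\a,\b\in N,$ we have $\la\d,\a\ra=1$ and $\la\a,\b\ra\in\{0,1,2\}.$}

If $\la\d,\a\ra=2,$ then by Lemma \ref{two}, $\d$ is a sum of two real roots and twice one of them is a root. They lie on opposite sides, so $R$ splits, a contradiction. Hence
$$N=\{\a\in\rre\mid2(\d,\a)=q(\a)\}.$$
As $\rns=G\d,$ we get $|\la\d',\b\ra|\leq1$ for every nonsingular root $\d'.$ Now take $\d'=r_\a\d=\d-\a.$

\smallskip
\noindent{\bf Step 2.} {\it Let $\a\neq\b$ be in $N.$ If they lie on the same side, then $\a-\b$ is a real root on that side. If not, then $q(\a)=-q(\b).$}

Suppose that $q(\a-\b)\neq0.$ Then the nonsingular roots $\d-\a$ and $\d-\b$ are not orthogonal, so their sum or difference is a real root. If the sum is a root $\g,$ then $2\d=\a+\b+\g.$ These three roots are not all on one side, so one of them is alone on its side. Taking it as $2f$ shows that $R$ splits, a contradiction. Hence $\a-\b$ is a real root.

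If $\a$ and $\b$ lie on the same side, this applies by anisotropy, and $\a-\b$ is on that side because it is orthogonal to the other. If they lie on opposite sides, then $\a-\b$ is orthogonal to neither side and so is not a real root. Therefore $q(\a)+q(\b)=q(\a-\b)=0.$

\smallskip
\noindent{\bf Step 3.} {\it No two elements of $N$ on the same side are orthogonal.}

Suppose that $\a,\b$ is such a pair. Then $\g:=r_\b(\a-\b)=\a+\b$ is a real root, and $\g\in N$ since $2(\d,\g)=q(\a)+q(\b)=q(\g).$ From $\la\g,\a\ra=\la\g,\b\ra=2$ and Lemma \ref{sides}(i), we get $\la\a,\g\ra=\la\b,\g\ra=1,$ that is,
$$q(\g)=2q(\a)=2q(\b).$$
This holds for every such pair. Together with Step 2, it shows that any two orthogonal elements of $N$ have equal or opposite norms.

Assume that $\la\g,\eta\ra<2$ for some $\eta\in N.$ By Step 1, $\eta$ is orthogonal to $\a$ or to $\b,$ so $q(\g)=\pm2q(\eta).$ Then $\la\g,\eta\ra=\pm2\la\eta,\g\ra$ is even, hence zero. So $\g$ and $\eta$ are orthogonal although their norms are neither equal nor opposite, which is impossible. Thus $\la\g,\eta\ra=2$ for all $\eta\in N;$ in other words, $e:=\d-\g/2$ is orthogonal to $N.$ Then $Ge=\{\pm e\},$ so $e$ is orthogonal to $GN=\rre.$ Hence $R$ splits, a contradiction.

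\smallskip
\noindent{\bf Step 4.} {\it If $\a\neq\b$ in $N$ lie on the same side, then $\la\a,\b\ra=1.$}

Otherwise $\la\a,\b\ra=2$ by Steps 1 and 3, so the root $\a-\b$ is orthogonal to $\b.$ It lies in $N,$ since $2(\d,\a-\b)=q(\a)-q(\b)=q(\a-\b).$ This contradicts Step 3.

\smallskip
Put $N^\pm:=N\cap\Phi^\pm.$ By Step 4, the norm is constant on $N^+$ and on $N^-.$ By Step 2, we can rescale the form so that
$$q(\a)=\pm2,\qquad(\d,\a)=\pm1,\qquad(\a,\b)=\pm1$$
for $\a\in N^\pm$ and $\b\in N^\pm\setminus\{\a\}.$ Also $(N^+,N^-)=0,$ and $N\neq\emptyset$ by nondegeneracy. Adjoin new symbols to form $I:=N^+\cup\{i_0\}$ and $J:=N^-\cup\{j_0\}.$ For the root $\ep_{i_0}-\ep_{j_0}$ of $A(I|J),$ the set corresponding to $N$ is
$$\{\ep_{i_0}-\ep_i\mid i\in N^+\}\cup\{\ep_j-\ep_{j_0}\mid j\in N^-\},$$
and the Gram matrix is the one just found. Lemma \ref{gen} finishes the proof.
\end{proof}

\subsection{The split case}
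In this subsection, $\d=e+f$ is as in Definition \ref{split-def}. Rescale the form so that $q(f)=-1.$ As $(e,f)=0,$ we have $q(e)=1.$ Put
$$X:=Ge,\qquad Y:=Gf.$$
Then $(X,\Phi^-)=0$ and $2Y\sub\Phi^-.$ So $(X,Y)=0$ and
\begin{equation}\label{perp}
\hbox{every real root is orthogonal to $X$ or to $Y.$}
\end{equation}
Either $X\sub\bbbq\Phi^+$ or $X=\{\pm e\}.$ Hence $\bbbq X,$ like $\bbbq Y,$ is anisotropic. In particular,
\begin{equation}\label{notone}
(x,x')\neq\pm1\quad\hbox{for $x,x'\in X$ with $x'\neq\pm x.$}
\end{equation}

\begin{lem}\label{shape}
{\rm(i)} $\rns=X+Y,$ and $\V$ is the orthogonal direct sum of the spans of $X$ and $Y.$

{\rm(ii)} $Y$ is a frame. If $2e\in R,$ then $X$ is a frame too.

{\rm(iii)} If $\a$ is a real root with $\la\d,\a\ra=2,$ then $e,f\in R$ and $\a\in\{e,f\}.$

{\rm(iv)} $R$ is obtained from $R(X,Y)$ by adjoining $2X$ if $2e\in R$ and adjoining $X\cup Y$ if $e\in R.$
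\end{lem}
\begin{proof}
(i) Let $\W^\pm$ be generated by the reflections in $\Phi^\pm.$ These groups commute, $\W^+$ fixes $f,$ $\W^-$ fixes $e,$ and $-f=r_{2f}f\in\W^-f.$ So $X=\pm\W^+e,$ $Y=\W^-f$ and $G\d=\pm(\W^+e+\W^-f)=X+Y.$ The rest follows from Lemma \ref{gen} and nondegeneracy.

(ii) Let $Z$ be one of $X,Y$ with $2Z\sub R,$ and let $z,z'\in Z$ with $z'\neq\pm z.$ By (i) and (R2), $\la z,2z'\ra$ is an integer. So $\la2z,2z'\ra=\la2z',2z\ra$ is even, and it vanishes by Lemma \ref{sides}(i).

(iii) By Lemma \ref{two}, $\d=\a^++\a^-$ with $\a^\pm\in\Phi^\pm$ and $\a\in\{\a^+,\a^-\}.$ The vector $\a^--f=e-\a^+$ lies in $\bbbq\Phi^-$ and is orthogonal to $\Phi^-,$ so it is zero.

(iv) Take $u,u'$ in one of $X,Y,$ with $u'\neq\pm u,$ and take $v$ in the other. The nonsingular roots $u+v$ and $u'+v$ have product $-q(u-u')/2\neq0.$ Their sum has nonzero norm, and its products with $u$ and $v$ are $q(u+u')/2\neq0$ and $2q(v)\neq0.$ By (\ref{perp}) it is not a root, so $u-u'\in R$ by (R3). This shows that $R(X,Y)\sub R.$ If $e\in R,$ then $f\in R$ by (iii). So the set described in (iv) is a $G$-stable subset of $R$ containing $\d.$

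By Lemma \ref{gen}, it remains to see that this set contains each $\a\in N.$ If $\la\d,\a\ra=2,$ use (iii). Otherwise $\a=\d-r_\a\d,$ which by (\ref{perp}) equals $e-r_\a e$ or $f-r_\a f.$ So $\a\in R(X,Y)$ or $\a=2e.$
\end{proof}

\begin{lem}\label{lines}
If $X$ is not a frame, then it is one of the sets $\{\pm x_0,\ldots,\pm x_k\}$ of Example \ref{models}{\rm(3)}, with $t\neq0.$
\end{lem}
\begin{proof}
Call the pairs $\{\pm x\}\sub X$ {\it lines}, and let $x,x',z$ lie on three distinct lines. By Lemma \ref{shape}(iv), $x+x'$ and $x-x'$ are real roots, and they are orthogonal. By Lemma \ref{two},
$$m_\pm:=\la z,x\pm x'\ra=\la z+f,x\pm x'\ra\in\{0,\pm1,\pm2\}.$$
We claim that $m_+m_-=0.$ If one of $m_\pm$ is $\pm2,$ the corresponding root is $\pm z$ by Lemma \ref{shape}(iii), applied after moving $z$ to $e$ by an element of $G.$ The other number is then zero. If both are $\pm1,$ we can make both equal to $1$ by changing the sign of $z$ and interchanging $x$ and $x'$ as necessary. Then
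$$4(z,x)=q(x+x')+q(x-x')=4,$$
contrary to (\ref{notone}). This proves the claim, which says that $(z,x)=\pm(z,x').$

Consequently there is a scalar $t$ such that any two elements of $X$ on distinct lines have product $\pm t.$ We have $t\neq0$ as $X$ is not a frame, and $t\neq\pm1$ by (\ref{notone}). If there are only two lines, we are done with $k=1.$

Assume that there are more. On any three lines we can choose $x,x',z$ whose three products have a common value $s=\pm t$: first arrange that $(z,x)=(z,x'),$ and then adjust the sign of $z.$ Now $m_+=2s/(1+s)\in\{\pm1,\pm2\}$ and $s\neq1,$ so
$$s=-1/k\quad\hbox{with $k\in\{2,3\}.$}$$
As $s=\pm t,$ the number $k$ does not depend on the three lines, and we may take $t=-1/k.$ The quantity $(x,x')(x',z)(z,x)$ is unchanged by changes of sign, so it equals $t^3$ for all $x,x',z$ on distinct lines.

Choose $x_0\in X,$ and on every other line choose the vector whose product with $x_0$ is $t.$ Then any two chosen vectors have product $t.$ There are at least $k+1$ of them. Indeed, if $k=3$ and $x_0,x_1,x_2$ are chosen vectors, then $r_{x_0+x_1}x_2=x_0+x_1+x_2$ has product $1/3$ with each of them, and so lies on a fourth line. The sum of $k+1$ chosen vectors has norm $(k+1)(1+kt)=0,$ so it is zero by anisotropy. A further chosen vector would have product $(k+1)t\neq0$ with this sum. Hence there are exactly $k+1$ lines.
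\end{proof}

\begin{Pro}\label{split}
If $R$ splits, then it is isomorphic to one of the systems in Example \ref{models}{\rm(2),(3)}.
\end{Pro}
\begin{proof}
If $X$ is a frame, Lemma \ref{shape} says that $R$ is one of the systems in (2). Otherwise $2e\notin R,$ and $X$ is as in Lemma \ref{lines}. Suppose that $Y$ contains orthogonal vectors $y,y'.$ The nonsingular roots $x_0+y$ and $x_1+y'$ have product $t\neq0.$ Their sum and difference have nonzero norm, and each is orthogonal to neither $x_0$ nor $y.$ This contradicts (R3) and (\ref{perp}). So $Y=\{\pm f\}.$

By Lemmas \ref{gram} and \ref{shape}(iv), it remains to show that $e\in R$ if and only if $k=2.$ If $k=2,$ then $x_2=-x_0-x_1$ is a root, so $e\in R.$ Conversely, if $e\in R,$ then $x_0$ and $x_1$ are roots and $2t=\pm1$ by Lemma \ref{sides}(i). Then $r_{x_1}x_0=x_0\mp x_1$ lies on a third line, so $k=2.$
\end{proof}

\subsection{The classification theorem}
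\begin{Thm}\label{main}
{\rm(i)} The following are irreducible locally finite root supersystems:
\begin{itemize}
\item $A(I|J)$ and $C(I|J)$ with $|I|+|J|\geq3;$
\item $B(I|J)$ and $BC(I|J);$
\item $D(I|J)$ with $(|I|,|J|)\neq(1,1),(2,1);$
\item $D(2,1,\lam)$ with $\lam\neq0,-1,$ $G(3)$ and $F(4).$
\end{itemize}
Every irreducible locally finite root supersystem is either an irreducible locally finite root system or isomorphic to one of these.

{\rm(ii)} Two systems in the list are isomorphic if and only if they belong to the same family and their parameters $(|I|,|J|)$ or $\lam$ agree up to the following changes: interchanging $I$ and $J$ in the families $A,$ $C$ and $BC;$ replacing $\lam$ with $\mu,$ where $(1,\mu,-1-\mu)$ is proportional to a permutation of $(1,\lam,-1-\lam).$

{\rm(iii)} $A(I|J)$ is of imaginary type unless $|I|=|J|<\infty,$ and $D(I|J)$ is of imaginary type if $|I|=1.$ All other systems in the list are of real type.

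{\rm(iv)} Each system in the list is a direct union of irreducible finite root supersystems of the same family and the same (real or imaginary) type.
\end{Thm}
\begin{proof}
(i) This follows from Propositions \ref{exist}, \ref{nonsplit} and \ref{split}, once we account for the three omitted systems. The system $D(2|1)$ is $D(2,1,1).$ In $D(1|1)$ and $C(1|1),$ with $\d=x+y,$ the set $N$ is $\{2y\}$ and $\{2x,2y\}$ respectively. After halving the form, Lemma \ref{gen} identifies these systems with $A(1|2)$ and $A(2|2).$

(ii) Changing the sign of the form interchanges $I$ and $J$ in the families $A,$ $C$ and $BC.$ The nonzero roots of $D(2,1,\lam)$ are $\pm\g_a$ and $\frac12(\pm\g_1\pm\g_2\pm\g_3),$ where $\g_1=x_0+x_1,$ $\g_2=x_0-x_1$ and $\g_3=2y$ are orthogonal and have norms in the ratio $1:\lam:-1-\lam.$ Permuting the $\g_a$ gives the other stated isomorphisms.

For the converse, put $N_1:=\{\a\in N\mid\la\d,\a\ra=1\},$ and let $M$ be the multiset of the scalars $(\d,\a),$ $\a\in N_1.$ Since $\rns=G\d,$ an isomorphism preserves $M$ up to a common factor, and it preserves the property $N\neq N_1.$ This property holds exactly for $B,$ $BC$ and $G(3).$ For $A(I|J),$ the set $N$ was written down in the proof of Proposition \ref{nonsplit}. In the other families, with $\d=x+y,$ the set $N_1$ consists of the nonzero roots of the form $x-x'$ or $y-y'$ with $x'\in X,$ $y'\in Y.$ Writing $m:=|I|-1,$ $n:=|J|-1$ and putting multiplicities in brackets, we find:
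$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|}
\hline
\hbox{family}&M\\
\hline
A&1^{[m]},\ (-1)^{[n]}\\
B,\ D&1^{[2m]},\ (-1)^{[2n]},\ -2\\
BC,\ C&1^{[2m]},\ (-1)^{[2n]},\ -2,\ 2\\
D(2,1,\lam),\ G(3),\ F(4)&(1+t)^{[k]},\ (1-t)^{[k]},\ -2\\
\hline
\end{array}$$
Among the listed systems with $N=N_1,$ only $D(2,1,\lam)$ has an $M$ consisting of three entries with sum zero, and these are proportional to $1,\lam,-1-\lam.$ In the remaining families, the number of distinct entries up to sign is one for $A,$ two for $C$ and $D,$ at most two for $B$ and $BC,$ and three for $G(3)$ and $F(4).$ The number of entries of largest absolute value separates $B$ from $BC$ and $D$ from $C.$ So the family is determined. The common factor must be $1$ for $B$ and $D,$ and $\pm1$ for $A,$ $C$ and $BC.$ Hence $(m,n)$ is determined, up to order in the last three families.

(iii) In the span of the vectors $\ep_h-\ep_l,$ those of nonzero norm span the hyperplane of vectors $\sum c_h\ep_h$ with $\sum_{i\in I}c_i=0.$ The radical consists of the vectors in that span for which $c_hq(\ep_h)$ is independent of $h.$ It is zero unless $|I|=|J|<\infty,$ when it is spanned by $\sum_I\ep_i-\sum_J\ep_j,$ a vector outside the hyperplane. This settles $A(I|J).$ In the other families, the span of the real roots contains $Y.$ It contains $X$ unless $X=\{\pm x\}$ and neither $x$ nor $2x$ is a root, which is the case of $D(1|J).$

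(iv) We may assume that $I$ or $J$ is infinite. Take the systems of the same family attached to all finite subsets $I'\sub I$ and $J'\sub J$ with $|I'|\geq\min(3,|I|),$ $|J'|\geq\min(3,|J|)$ and $|I'|\neq|J'|.$ They form a directed family of subsets whose union is the whole system, and they have the required type by (iii).
\end{proof}

\begin{rem}
Theorem \ref{main} contains both classification theorems of \cite[\S\S 4.1, 4.2]{Y}. The uniqueness asserted there has to be read modulo the changes of parameters in (ii). The names correspond as follows, where $B_1=C_1=A_1$ and $D_2=A_1\op A_1.$ The first three rows are of imaginary type.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
system&real roots&name in \cite{Y}\\
\hline
$A(I|1)$&$\dot A_I$&$\dot A(0,I)$\\
$A(I|J),$ $|I|,|J|\geq2,$ unequal if finite&$\dot A_I\op\dot A_J$&$\dot A(I,J)$\\
$D(1|J)$&$C_J$&$\dot C(0,J)$\\
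\hline
$A(\ell+1|\ell+1)$&$A_\ell\op A_\ell$&$A(\ell,\ell)$\\
$B(I|J)$&$B_I\op BC_J$&$B(I,J),$ $B(1,J),$ $B(I,1)$\\
$BC(I|J)$&$BC_I\op BC_J$&$BC(I,J)$\\
$C(I|J)$&$C_I\op C_J$&$C(I,J),$ $C(1,J)$\\
$D(I|J),$ $|I|,|J|\geq2$&$D_I\op C_J$&$D(I,J),$ $D(2,J)$\\
$D(I|1),$ $|I|\geq3$&$D_I\op A_1$&$D(1,I)$\\
$D(2,1,\lam)$&$A_1\op A_1\op A_1$&$D(2,1,\lam)$\\
$G(3)$&$G_2\op BC_1$&$G(1,2)$\\
$F(4)$&$B_3\op A_1$&$AB(1,3)$\\
\hline
\end{tabular}
\end{center}

In \cite{Y}, a system is specified by its real roots and one nonsingular root, whose conjugates give the others as in Lemma \ref{gen}. In the first three rows this root is a symbol $\a^*$ having the same products with the real roots as our $\ep_{i_0}-\ep_{j_0}.$ (For $D(1|J),$ change the sign of the form and use $\ep_{i_0}+\ep_{j_0}.$) So Lemma \ref{gram} gives the identification.

In the other rows the root is specified by its projections to the components, and these agree with ours. In $A(\ell+1|\ell+1),$ the projections of $\ep_{i_0}-\ep_{j_0}$ are $\ep_{i_0}-\frac1{\ell+1}\sum_I\ep_i$ and $-\ep_{j_0}+\frac1{\ell+1}\sum_J\ep_j,$ which are first fundamental weights for suitable bases. A frame vector is the weight called $\omega_1$ in \cite{Y}, except that it is $2\omega_1$ for $B_1$ and $BC_1.$ For $D_2$ it is the sum of the two fundamental weights, as is $x_0$ when $k=1.$ The hexagon consists of the short roots of $G_2,$ and the cube of the spin weights of $B_3.$ Finally, the normalization imposed in \cite{Y} fixes the form up to a scalar, apart from the parameter $\lam.$
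\end{rem}

\begin{thebibliography}{CGSS}
\bibitem[CGSS]{CGSS} P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, {\it Line graphs, root systems, and elliptic geometry}, J. Algebra {\bf 43} (1976), 305--327.

\bibitem[GS]{GS} M. Gorelik and A. Shaviv, {\it Generalized reflection root systems}, J. Algebra {\bf 491} (2017); arXiv:1507.08819.

\bibitem[K]{K} V. G. Kac, {\it Lie superalgebras}, Adv. Math. {\bf 26} (1977), 8--96.

\bibitem[LN]{LN} O. Loos and E. Neher, {\it Locally finite root systems}, Mem. Amer. Math. Soc. {\bf 171} (2004), no. 811.

\bibitem[S]{serg} V. Serganova, {\it On generalizations of root systems}, Comm. Algebra {\bf 24} (1996), 4281--4299.

\bibitem[Y1]{Y} M. Yousofzadeh, {\it Locally finite root supersystems}, arXiv:1309.0074.

\bibitem[Y2]{Y2} M. Yousofzadeh, {\it Locally finite basic classical simple Lie superalgebras}, arXiv:1502.04586.
\end{thebibliography}
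\end{document}
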